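\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\ovl}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Quasisymmetric uniformization from Koebe's theorem]
{Quasisymmetric Koebe uniformization from the classical Koebe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merenkov and Wildrick on the
quasisymmetric uniformization of Ahlfors $2$-regular metric surfaces by circle
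domains. The only uniformization result we use is Koebe's theorem for finitely
connected domains, which we apply to thin neighborhoods of graphs drawn on the
surface. The proof is quantitative, needs no assumption of countability or
finite rank, and yields the Bonk--Kleiner theorem when the boundary is empty.
\end{abstract}

\maketitle

\section{Introduction}

Classical uniformization replaces a surface by a conformally equivalent model.
On a metric surface with no smooth structure, one asks instead for a map that
distorts ratios of distances in a controlled way. A homeomorphism
$f\colon X\to Y$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a
homeomorphism of $[0,\infty)$, if
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad
d(f(x),f(y))\le \eta(t)\,d(f(x),f(z))
\]
for all $x,y,z\in X$ and $t\geq 0$. Bonk and Kleiner \cite{BK} proved that an
Ahlfors $2$-regular, linearly locally connected (LLC) metric sphere admits such
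a map onto the standard sphere $\sphere$. See Section~\ref{notation} for the
terminology, and \cite{Survey} for an account of the later proofs.

For multiply connected surfaces the natural models are \emph{circle domains},
the domains in $\sphere$ whose complementary components are closed round disks
and points. The conformal prototype is due to Koebe \cite{Koebe}. We state it
together with the classical extension to the boundary; both can be found in
\cite[Chapter 15]{Conway}.

\begin{theorem}[Koebe]\label{koebe}
If $\Omega\subseteq\sphere$ is a domain bounded by finitely many disjoint
Jordan curves, then there is a homeomorphism, conformal in $\Omega$, from
$\ovl\Omega$ onto the complement of finitely many open round disks with
disjoint closures.
\end{theorem}

Write $\ovl X$ for the completion of a metric space $X$, and call the
components of $\partial X=\ovl X\setminus X$ the \emph{holes} of $X$. The holes
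are \emph{uniformly relatively separated} if there is $c\in(0,1]$ such that
\begin{equation}\label{sep}
\dist(E,F)\ge c\min\{\diam E,\diam F\}\quad\text{for all distinct holes }E,F.
\end{equation}
The following is the main result of \cite{MW}, where it is Theorem 1.4.

\begin{theorem}[Merenkov--Wildrick]\label{MW}
Let $X$ be a metric space homeomorphic to a domain in $\sphere$. Assume that,
in the space of holes, the non-trivial holes have countable closure of finite
rank, and that
\begin{enumerate}
\item[(1)] $X$ is Ahlfors $2$-regular,
\item[(2)] $\sum_{k\ge0}n_k4^{-k}<\infty$, where $n_k$ is the supremum, over
$x\in X$ and $0<r<2\diam X$, of the number of holes $E$ that meet $B(x,r)$ and
satisfy $2^{-k}r<\diam E\le 2^{-k+1}r$.
\end{enumerate}
Then a quasisymmetric homeomorphism from $X$ onto a circle domain with
uniformly relatively separated holes exists if and only if
\begin{enumerate}
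\item[(3)] $\ovl X$ is compact,
\item[(4)] $X$ is annularly linearly locally connected \emph{(ALLC)},
\item[(5)] the holes of $X$ are uniformly relatively separated.
\end{enumerate}
Both implications are quantitative.
\end{theorem}

We prove this theorem without using the assumption on countability and rank,
so we do not define rank. Whether the rank assumption can be removed is the
first open question of \cite{MW}. The substance of the proof is the next
statement.

\begin{theorem}\label{main}
Let $X$ be a metric space that is homeomorphic to a domain in $\sphere$ and has
compact completion. Suppose that there are $K,\lambda\ge1$ and $c\in(0,1]$ such
that, for all $x\in X$ and $0<\delta\le r$,
\begin{enumerate}
\item[(a)] every $\delta$-separated subset of $X\cap B(x,r)$ has at most
$K(r/\delta)^2$ points,
\item[(b)] $X$ is $\lambda$-\emph{LLC},
\item[(c)] the holes satisfy \eqref{sep},
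\item[(d)] $\sum(\diam E)^2\le Kr^2$, the sum being taken over the holes $E$
that meet $B(x,r)$ and have diameter at most $r$.
\end{enumerate}
Then there is an $\eta$-quasisymmetric homeomorphism from $X$ onto a circle
domain, with $\eta$ depending only on $K$, $\lambda$, and $c$.
\end{theorem}

When $\partial X$ is empty, this gives the theorem of Bonk and Kleiner. The
example in \cite[Theorem 1.6]{MW} shows that (d) cannot be omitted.

The proof in \cite{MW} identifies the holes as porous quasicircles, fills them
with quasidisks supplied by a theorem of Herron and Meyer \cite{HM}, and
proceeds by induction on the rank. It then applies the Bonk--Kleiner theorem and
Bonk's uniformization theorem for carpets \cite{Bonk}. Rajala and Rasimus
\cite{RR} gave another approach for finitely many holes, based on the
quasiconformal uniformization of metric surfaces \cite{Rajala,Ikonen}. Hakobyan
and Rehmert \cite{HR} characterized the countably connected Ahlfors $2$-regular
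surfaces that satisfy the conclusion of Theorem~\ref{MW}, in terms of lower
bounds for transboundary modulus. We use none of these results. In particular,
we need neither a quasiconformal parametrization of $X$ nor a lower bound for
modulus in $X$, and we never examine the structure of an individual hole.

Several ideas come from earlier work. The plan of uniformizing finite
approximations and taking a limit is that of \cite{BK}, where circle packings
are used. Treating a packing as a circle domain with very thin gaps goes back to
Koebe \cite{Kontakt}. The energy in Section~\ref{estimate} is that of Schramm's
transboundary extremal length \cite{Schramm}. The device of making curves avoid
exceptional complementary components is due to Bonk \cite{Bonk}, and is also
central in \cite{HR}. What shortens the proof is the choice of approximating
domains. They are so thin that their conformal structure may be taken from an
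\emph{arbitrary} embedding of $X$ in $\sphere$.

The paper is arranged as follows. In Section~\ref{approx} we draw a connected
graph on $X$ with one face for each hole of diameter at least $\delta$, and with
its other faces attached to distinct points of a $\delta$-net. We thicken the
graph and apply Theorem~\ref{koebe}. Section~\ref{estimate} bounds the
distortion of the resulting map by a length-area argument. In
Section~\ref{limit} we let $\delta\to0$ and obtain Theorem~\ref{main}.
Section~\ref{together} deduces Theorem~\ref{MW}, including the necessity of its
conditions.

\section{Notation and basic results}\label{notation}

\subsection{Metric spaces and measures}
The ball $B(x,r)$, the neighborhood $\nbhd_r(E)$, and the annulus
$A(x,r,R)=\{y:r<d(x,y)<R\}$ are open and are taken in $\ovl X$. A set is
\emph{$\delta$-separated} if its points have mutual distances at least $\delta$.
The space $X$ is \emph{Ahlfors $2$-regular} if there is $K_0\geq1$ such that
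\[
r^2/K_0\le\mathcal H^2(X\cap B(x,r))\le K_0r^2
\qquad(x\in X,\ 0<r<2\diam X).
\]
We give the unit sphere $\sphere\subseteq\R^3$ the chordal metric $|a-b|$.
Length, area, and gradients on $\sphere$ are the usual Riemannian ones. The
\emph{data} of a statement are the constants in its hypotheses, and the
statement is \emph{quantitative} if the constants in its conclusion depend only
on the data.

\subsection{Connectivity conditions}
The space $X$ is \emph{$\lambda$-LLC} if, for all $a\in X$ and $r>0$, any two
points of $X\cap B(a,r)$ lie on a continuum in $X\cap B(a,\lambda r)$, and any
two points of $X\setminus B(a,r)$ lie on a continuum in
$X\setminus B(a,r/\lambda)$. It is \emph{$\lambda$-ALLC} if, for all $a\in X$
and $0\le r<R$, any two points of $X\cap A(a,r,R)$ lie on a continuum in
$X\cap A(a,r/\lambda,\lambda R)$.

\subsection{Plane topology}
Suppose that $X$ is homeomorphic to a domain in $\sphere$ and that $\ovl X$ is
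compact. We fix any homeomorphism and regard $X$ as a domain in $\sphere$. Thus
$X$ carries two metrics, $d(a,b)$ and $|a-b|$, with the same topology. Balls,
neighborhoods, diameters, and holes of $X$ always refer to $d$. Being locally
compact, $X$ is open in $\ovl X$, so $\partial X$ is compact.

Like every domain in $\sphere$, the set $X$ contains compact sets
$P_1\subseteq P_2\subseteq\cdots$ whose interiors cover $X$, each of them the
closure of a domain bounded by finitely many disjoint simple closed polygons.

\begin{lemma}\label{exhaust}
Let $J_i$ be a boundary curve of $P_{j_i}$, where $j_i\to\infty$. Then a
subsequence of $(J_i)$ converges, in the Hausdorff metric of $\ovl X$, to a
subset of a single hole.
\end{lemma}

\begin{proof}
Since $\ovl X$ is compact, a subsequence converges to a continuum. This
continuum misses the interior of every $P_j$, and so lies in $\partial X$.
\end{proof}

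\begin{lemma}\label{detour}
Let $\Omega\subseteq\sphere$ be a domain bounded by finitely many disjoint
Jordan curves, and let $\gamma\subseteq\sphere$ be a continuum that meets
$\ovl\Omega$. Then the union of $\gamma\cap\ovl\Omega$ with the boundary curves
that meet $\gamma$ is a continuum.
\end{lemma}

We call this union the \emph{detour} of $\gamma$ in $\ovl\Omega$.

\begin{proof}
If $\gamma$ meets a component of $\sphere\setminus\Omega$, then it meets the
boundary of that component. Suppose the detour splits into two disjoint
non-empty closed sets. Add each component met by $\gamma$ to the set containing
its boundary. This splits the union of $\gamma$ and these components, which is
connected.
\end{proof}

\begin{lemma}\label{connected nbhd}
Suppose that $X$ is $\lambda$-\emph{LLC}. For each connected set
$s\subseteq\ovl X$ and each $\rho>0$, there is a connected open set
$W\subseteq X$ with
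$X\cap\nbhd_\rho(s)\subseteq W\subseteq\nbhd_{3\lambda\rho}(s)$.
\end{lemma}

\begin{proof}
Let $p\in s$ and $a\in X\cap B(p,\rho)$. Then $B(p,\rho)\subseteq B(a,2\rho)$
and $B(a,2\lambda\rho)\subseteq B(p,3\lambda\rho)$. Hence $X\cap B(p,\rho)$ lies
in one component $W(p)$ of $X\cap\nbhd_{3\lambda\rho}(s)$. Since $X$ is dense in
$\ovl X$, the component $W(p)$ depends on $p$ in a locally constant way. It is
therefore constant on $s$.
\end{proof}

\section{Approximation by thin domains}\label{approx}

From here to the end of Section~\ref{limit}, the space $X$ satisfies the
hypotheses of Theorem~\ref{main}, and is scaled so that $\diam X=1$.

Given $0<\delta<1$, fix a maximal $\delta$-separated subset of $X$, called the
\emph{net}. A \emph{site} is either a point of the net, viewed as a singleton,
or a hole of diameter at least $\delta$. Two such holes are at distance at least
$c\delta$, so by compactness there are finitely many sites.

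\begin{proposition}\label{thin}
There is $C\ge1$, depending only on the data, with the following property. For
each $0<\delta<1$ and each finite set $Q\subseteq X$, there is a domain $\Omega$
with $Q\subseteq\Omega$ and $\ovl\Omega\subseteq X$, bounded by disjoint Jordan
curves $J_s$, $s\in S$. Here $S$ is a non-empty set of sites containing every
hole of diameter at least $\delta$, and
\begin{enumerate}
\item[(i)] $J_s\subseteq\nbhd_{C\delta}(s)$ for each $s\in S$,
\item[(ii)] if $E\in S$ is a hole, then all points of $X$ sufficiently close to
$E$ lie in the component of $\sphere\setminus\ovl\Omega$ bounded by $J_E$,
\item[(iii)] there is $L>0$ such that $L^2\area(\Omega)\le\delta$ and
$d(a,b)\le\delta+L|a-b|$ for all $a,b\in\ovl\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Tiles.} Put $\tau=c^2\delta/(20\lambda)$. For each site $s$, take
a set $W_s$ from Lemma~\ref{connected nbhd}, with $\rho=\delta$ if $s$ is a net
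point and $\rho=\tau$ if $s$ is a hole. By Lemma~\ref{exhaust}, we can choose
$P=P_j$ so that it contains $Q$, meets every $W_s$, and has each of its boundary
curves inside $\nbhd_\tau(F)$ for some hole $F$. Triangulate $P$ so that the
points of $Q$ are vertices and each triangle has $d$-diameter less than $\tau$.
The $1$-skeleton $G_0$ is a connected graph.

The closures of the faces of $G_0$ in $\sphere$ will be called \emph{tiles}. The
\emph{trace} of a tile is its intersection with $P$, which is a triangle or a
boundary curve of $P$. Two tiles are \emph{adjacent} if they share an edge.

Let $U_s$ be the set of tiles that meet $W_s$. It is connected under adjacency,
because $W_s$ remains connected when the vertices of $G_0$ are removed. Since
$W_s$ is connected and meets $P$, it meets the trace of every tile in $U_s$. The
sets $W_p$ of the net points $p$ cover $X$, so every tile belongs to some $U_p$.

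Let $E$ be a site that is a hole. We claim that
\begin{equation}\label{near hole}
\text{the trace of each tile in $U_E$ lies in $\nbhd_{c\delta/2}(E)$.}
\end{equation}
The trace meets $\nbhd_{3\lambda\tau}(E)$, so this is clear for a triangle, and
also for a curve in $\nbhd_\tau(E)$. Suppose that the trace lies in
$\nbhd_\tau(F)$ for a hole $F\ne E$. Then $\dist(E,F)<4\lambda\tau<c\diam E$,
and \eqref{sep} gives $\diam F<4\lambda\tau/c$. The trace therefore lies in
$\nbhd_{9\lambda\tau/c}(E)$, which proves \eqref{near hole}.

By \eqref{near hole} and \eqref{sep}, the sets $U_E$ are pairwise disjoint.
A tile that belongs to none of them has a trace of diameter at most $2\delta$.
Indeed, its trace is a triangle or lies in $\nbhd_\tau(F)$ with
$\diam F<\delta$.

\emph{Step 2: Clusters.} By (a), a greedy coloring of the net uses at most
$M\le K(10\lambda)^2$ colors and gives different colors to distinct points at
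distance less than $10\lambda\delta$. In rounds $k=0,1,\dots,M$ we assign the
tiles to connected \emph{clusters} labeled by distinct sites. After round $k$,
\begin{equation}\label{cluster}
\text{the traces in the cluster labeled $s$ lie in
$\nbhd_{(1+8\lambda k)\delta}(s)$.}
\end{equation}

In round $0$, each $U_E$ becomes a cluster labeled $E$. In round $k\ge1$, we
treat each net point $p$ of color $k$. A tile of $U_p$ that was not assigned in
round $0$ has its trace in $B(p,5\lambda\delta)$. These balls are disjoint for
points of the same color. Hence the tiles of $U_p$ that are already assigned
were assigned in earlier rounds.

If there are no such tiles, $U_p$ becomes a new cluster labeled $p$. Otherwise,
each component of the set of unassigned tiles of $U_p$ is adjacent to an
assigned tile $T\in U_p$, and we add that component to the cluster of $T$. The
trace of $T$ meets $B(p,3\lambda\delta)$, so the added traces lie within
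$8\lambda\delta$ of it. In both cases \eqref{cluster} holds. After round $M$
every tile is assigned. Let $S$ be the set of labels, and put
$C=1+8\lambda M$.

\emph{Step 3: Thickening.} Choose a spanning tree in each cluster. For each pair
of tiles joined in one of these trees, delete from $G_0$ one common edge,
keeping its endpoints. When an edge is deleted it separates two different faces,
so it lies on a cycle and the graph stays connected. We obtain a connected graph
$G$ that contains $Q$ and has exactly one face for each cluster. By
\eqref{cluster}, the boundary of the face labeled $s$ lies in
$\nbhd_{C\delta}(s)$.

Fix a compact neighborhood of $G$ in $X$. On it $d$ is bounded and uniformly
continuous with respect to the chordal metric, so $d(a,b)\le\delta+L|a-b|$ there
for some $L$. Now let $\Omega$ be a thin regular neighborhood of $G$. It is
bounded by one Jordan curve $J_s$ in each face, running close to the boundary of
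that face. If $\Omega$ is thin enough, then (i) and (iii) hold.

Finally, a point of $X\cap\nbhd_\tau(E)$ lies in a tile of $U_E$, and hence in
$G$ or in the face labeled $E$. If it is close enough to $E$, then it is outside
the compact set $\ovl\Omega\subseteq X$. This gives (ii).
\end{proof}

\section{A length-area estimate}\label{estimate}

We begin with an inequality on the round sphere. Notice that the disk $D_0$ does
not contribute to the energy.

\begin{lemma}\label{length area}
Let $D_0,\dots,D_m\subseteq\sphere$ be open round disks with disjoint closures,
and let $Y=\sphere\setminus\bigcup_j\ovl D_j$. Let $v$ be continuous on $\ovl Y$
and locally Lipschitz in $Y$, and suppose that
\[
e:=\int_Y|\nabla v|^2+\sum_{j=1}^m\Big(\osc_{\partial D_j}v\Big)^2\le\frac1{16}.
\]
If $v=0$ on a continuum containing $a,a'$, and $v=1$ on a continuum containing
$b,b'$, then
\[
|a-a'|\,|b-b'|\le16\,e\,|a-b|\,|a'-b'|.
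\]
\end{lemma}

\begin{proof}
We may assume that the four points are distinct. The hypotheses and the
conclusion are M\"obius invariant. There is a M\"obius involution exchanging $a$
with $a'$ and $b$ with $b'$, and it is conjugate to $z\mapsto-z$. So we may
assume that, in a stereographic coordinate, $a'=-a$, $b'=-b$, and $|ab|=1$. As
points of $\R^2\times\R$,
\[
a=(\alpha,\xi),\quad a'=(-\alpha,\xi),\quad b=(\beta,-\xi),\quad b'=(-\beta,-\xi),
\]
where $|\alpha|=|\beta|=\rho$ and $\rho^2+\xi^2=1$.

Choose a unit vector $u\in\R^2$ such that $|u\cdot\alpha|$ and $|u\cdot\beta|$
are at least $\rho/\sqrt2$. For $|t|<\rho/\sqrt2$, the circle
$\Sigma_t=\{z\in\sphere:(u,0)\cdot z=t\}$ meets both continua. The set
$\Sigma_t\setminus D_0$ is connected, so it contains an arc joining them. This
arc crosses each $D_j$, $j\geq 1$, at most once. Hence, for almost every such
$t$,
\[
1\le\int_{\Sigma_t\cap Y}|\nabla v|\,ds
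+\sum_{j\ge1,\ D_j\cap\Sigma_t\ne\emptyset}\osc_{\partial D_j}v.
\]
Integrate in $t$, using the coarea formula and the Cauchy--Schwarz inequality.
Since $(\diam D)^2\le(4/\pi)\area(D)$ for every round disk $D$, we obtain
\begin{align*}
\sqrt2\,\rho&\le\int_Y|\nabla v|+\sum_{j\ge1}\diam D_j\osc_{\partial D_j}v\\
&\le\sqrt e\,\Big(\area(Y)+\sum_{j\geq 1}(\diam D_j)^2\Big)^{1/2}\le4\sqrt e.
\end{align*}
Thus $\rho^2\le8e\le1/2$. It follows that $|a-a'||b-b'|=4\rho^2\le32e$, while
$|a-b||a'-b'|\ge4\xi^2\ge2$.
\end{proof}

The next proposition is the only place where (d) is used.

\begin{proposition}\label{key}
For each $\ep\in(0,1)$ there is $\Lambda\geq 1$, depending only on $\ep$ and the
data, such that the following holds whenever $x\in X$, $r>0$, and $\delta$ is
sufficiently small in terms of $r$, $\ep$, and the data.

Let $\Omega$ be a domain given by Proposition~\ref{thin}, and let $f$ be a map
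of $\ovl\Omega$ given by Theorem~\ref{koebe}. If
$\Gamma_0\subseteq\ovl\Omega\cap B(x,r)$ and
$\Gamma_1\subseteq\ovl\Omega\setminus B(x,\Lambda r)$ are continua, then
\[
|a-a'|\,|b-b'|\le\ep\,|a-b|\,|a'-b'|
\qquad\big(a,a'\in f(\Gamma_0),\ b,b'\in f(\Gamma_1)\big).
\]
\end{proposition}

\begin{proof}
We construct a function of small energy by averaging cut-off functions at $N$
scales, where $N\ge2$ will be chosen at the end. Put $r_k=(18/c)^kr$ for
$1\le k\le N^2$, and $\Lambda=3(18/c)^{N^2}$. Assume that
$\sigma:=(C+1)\delta<r$.

\emph{Step 1: The scales.} Call a hole \emph{large at $k$} if it meets
$B(x,3r_k)$ and has diameter at least $6r_k/c$. By \eqref{sep}, at most one hole
is large at $k$. Group the indices according to their large hole, letting an
index with no large hole form a group by itself. Either some group has at least
$N$ members or there are at least $N$ groups. So there is a set $I$ of $N$
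indices such that either one hole $s_0\in S$ is large at every $k\in I$, or no
hole is large at two indices in $I$. In the second case let $s_0\in S$ be
arbitrary. In both cases,
\begin{equation}\label{once}
\text{no site other than $s_0$ is large at two indices in $I$.}
\end{equation}

\emph{Step 2: The function.} For $z\in\sphere$, set
$h(z)=\min_{w\in\ovl\Omega}\big(d(x,w)+L|z-w|\big)$. This function is
$L$-Lipschitz, and Proposition~\ref{thin}(iii) gives
\[
d(x,\cdot)-\delta\le h\le d(x,\cdot)\ \text{ on }\ovl\Omega,
\qquad \int_\Omega|\nabla h|^2\le\delta.
\]
Let $\varphi_k\colon\R\to[0,1]$ equal $0$ up to $r_k$, equal $1$ from $2r_k$ on,
and be affine in between. Define
\[
v=\frac1N\sum_{k\in I}\varphi_k\circ h,\qquad
\omega_k(s)=\osc_{J_s}\,(\varphi_k\circ h).
\]
Then $v=0$ on $\Gamma_0$, $v=1$ on $\Gamma_1$, and
$\int_\Omega|\nabla v|^2\le\delta/r^2$.

\emph{Step 3: The oscillations.} By Proposition~\ref{thin}(i), each value of $h$
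on $J_s$ is within $\sigma$ of $d(x,y)$ for some $y\in s$. Consequently
\[
\omega_k(s)\le\min\{1,(\diam s+2\sigma)/r_k\}.
\]
Moreover, if $\omega_k(s)>0$, then $s$ meets $B(x,3r_k)$ and is not contained in
$B(x,r_k/2)$.

Fix $k$, and consider the sum of $\omega_k(s)^2$ over $s\in S$. By (a), at most
$K(3r_k/\delta)^2$ net points contribute, each at most $(2\sigma/r_k)^2$. A hole
that is large at $k$ contributes at most $1$. Any other contributing hole $s$
has $\delta\le\diam s<6r_k/c$ and $\omega_k(s)\le(2C+3)\diam s/r_k$, and we sum
over these using (d) with radius $6r_k/c$. Altogether,
\[
\sum_{s\in S}\omega_k(s)^2\le C',
\]
where $C'$ depends only on the data.

If $k<l$ and both $\omega_k(s)$ and $\omega_l(s)$ are positive, then
$\diam s\ge r_l/2-3r_k\ge6r_k/c$, so $s$ is large at $k$. By \eqref{once}, each
$s\ne s_0$ therefore has $\omega_k(s)>0$ for at most two indices $k\in I$. Hence
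\[
\sum_{s\ne s_0}\Big(\osc_{J_s}v\Big)^2
\le\frac2{N^2}\sum_{k\in I}\sum_{s\in S}\omega_k(s)^2\le\frac{2C'}N.
\]

Choose $N\ge64C'/\ep$, and require that $\delta\le\ep r^2/32$. Apply
Lemma~\ref{length area} to $v\circ f^{-1}$, taking $D_0$ to be the complementary
disk bounded by $f(J_{s_0})$. The Dirichlet integral is conformally invariant,
so $e\le\ep/16$, and the result follows.
\end{proof}

\section{Uniformization in the limit}\label{limit}

As $X$ is connected, it contains points $p_1,p_2,p_3$ with mutual distances at
least $1/4$. Enumerate a countable dense set $Q\subseteq X$, beginning with
these points. For $n\ge3$, let $\Omega_n$ be given by Proposition~\ref{thin} for
$\delta=1/n$ and the first $n$ points of $Q$. Let $f_n$ be a map of
$\ovl\Omega_n$ given by Theorem~\ref{koebe}. After a M\"obius transformation,
$f_n$ sends $p_1,p_2,p_3$ to three fixed points at mutual distance $\sqrt3$.
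Passing to a subsequence, we may assume that $f_n$ converges pointwise on $Q$ to
a map $f\colon Q\to\sphere$.

If $\gamma\subseteq X$ is a fixed continuum that meets $Q$, then for large $n$
\begin{equation}\label{short detour}
\text{the detour of $\gamma$ in $\ovl\Omega_n$ lies in $\nbhd_{2C/n}(\gamma)$.}
\end{equation}
Indeed, once $C/n<\dist(\gamma,\partial X)$, a curve $J_s$ can meet $\gamma$
only if $s$ is a net point.

\begin{proposition}\label{qs}
The map $f$ extends to an embedding of $\ovl X$ in $\sphere$, and this embedding
is quasisymmetric on $X$, quantitatively.
\end{proposition}

\begin{proof}
Given $\ep\in(0,1)$, let $t=t(\ep)=1/(32\lambda^2\Lambda)$, with $\Lambda$ as in
Proposition~\ref{key}. We claim that, for $x,y,z\in Q$,
\begin{equation}\label{small ratio}
d(x,y)<t\,d(x,z)\quad\Longrightarrow\quad|f(x)-f(y)|\le3\ep\,|f(x)-f(z)|.
\end{equation}
Put $R=d(x,z)\le1$. Each of the inequalities $d(x,w)\ge1/8$ and
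$|f(z)-f(w)|\ge\sqrt3/2$ fails for at most one $w\in\{p_1,p_2,p_3\}$. Choose $w$
satisfying both. By (b), there is a continuum in $X\cap B(x,\lambda tR)$
containing $x$ and $y$, and a continuum in $X\setminus B(x,R/(8\lambda))$
containing $z$ and $w$. By \eqref{short detour}, for large $n$
Proposition~\ref{key} applies to their detours with $r=2\lambda tR$. In the
limit,
\[
|f(x)-f(y)|\,|f(z)-f(w)|\le\ep\,|f(x)-f(z)|\,|f(y)-f(w)|\le2\ep\,|f(x)-f(z)|,
\]
which gives \eqref{small ratio}.

Taking $z$ to be a point $p_i$ with $d(x,p_i)\ge1/8$, we see from
\eqref{small ratio} that $f$ is uniformly continuous. It therefore extends
continuously to $\ovl X$, and \eqref{small ratio} holds there. If a fiber of $f$
has at least two points, then \eqref{small ratio} shows that it is open as well
as closed. This is impossible, since $\ovl X$ is connected and $f$ is not
constant. So $f$ is an embedding of the compact space $\ovl X$.

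Large ratios are handled by the standard chain argument, as in
\cite[Chapter 10]{Heinonen}. Put $t_0=t(1/3)$. Suppose that $x,y,z\in X$ and
$d(x,y)<\theta R$, where $R=d(x,z)$ and $\theta\ge1$. Join $x$ to $y$ by a
continuum in $X\cap B(x,\lambda\theta R)$, and take a maximal
$(t_0R/4)$-separated subset of it. By (a) and connectedness, we obtain points
$x=x_0,\dots,x_m=y$ with $d(x_i,x_{i+1})<t_0R/2$, where $m$ is bounded in terms
of $\theta$ and the data. Each $x_i$ is at distance at least $R/2$ from $x$ or
from $z$. Hence \eqref{small ratio} yields
\[
|f(x_{i+1})-f(x_i)|\le|f(x_i)-f(x)|+|f(x)-f(z)|,
\]
and by induction $|f(x)-f(y)|\le2^m|f(x)-f(z)|$.

Thus $|f(x)-f(y)|/|f(x)-f(z)|$ is bounded by a function of $d(x,y)/d(x,z)$ that
depends only on the data, is bounded on bounded intervals, and tends to $0$ at
$0$. Such a function is dominated by a homeomorphism of $[0,\infty)$.
\end{proof}

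\begin{lemma}\label{round}
For each hole $E$ with more than one point, there is an open round disk $D$ that
is disjoint from $f(X)$ and satisfies $f(E)\subseteq\partial D$.
\end{lemma}

\begin{proof}
For large $n$ the hole $E$ labels a boundary curve $J_E$ of $\Omega_n$. Let
$D_n$ be the component of $\sphere\setminus f_n(\ovl\Omega_n)$ bounded by
$f_n(J_E)$. We claim that $\dist(f(x),\partial D_n)\to0$ for each $x\in E$.

Fix $\ep\in(0,1)$, a small $\rho\in(0,1/16)$, and $q\in Q\cap B(x,\rho)$. Two of
the points $p_i$ lie outside $B(q,1/16)$. By (b) and \eqref{short detour}, for
large $n$ they lie on a continuum
$\Gamma_1\subseteq\ovl\Omega_n\setminus B(q,1/(32\lambda))$.

Connected open subsets of $X$ are path connected. So by
Lemma~\ref{connected nbhd} and Proposition~\ref{thin}(ii), for large $n$ there
is a path $\gamma$ in $X\cap B(x,3\lambda\rho)$ from $q\in\Omega_n$ to a point
$y_n\in J_E$. We stop it when it first meets $J_E$. Apply Lemma~\ref{detour} to
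$\gamma$ and to the domain obtained from $\Omega_n$ by filling in the
complementary component bounded by $J_E$. We get a continuum
$\Gamma_0\subseteq\ovl\Omega_n$ that contains $q$ and $y_n$, and consists of
points of $\gamma$ and of curves $J_s$, $s\ne E$, that meet $\gamma$.

When $C/n<\lambda\rho$, each of these sites $s$ meets $B(x,4\lambda\rho)$. If
$4\lambda\rho<c\diam E$, then \eqref{sep} gives $\diam s<4\lambda\rho/c$. Hence
$\Gamma_0\subseteq B(q,10\lambda\rho/c)$. If $\rho$ is also so small that
$10\Lambda\lambda\rho/c\le1/(32\lambda)$, then Proposition~\ref{key} gives
$\sqrt3\,|f_n(q)-f_n(y_n)|\le4\ep$ for large $n$. Therefore
\[
\limsup_{n\to\infty}\dist(f(x),\partial D_n)\le|f(x)-f(q)|+3\ep.
\]
Letting $\rho\to0$ and then $\ep\to0$ proves the claim.

Along a subsequence, the centers and radii of the disks $D_n$ converge. The
limit of the circles $\partial D_n$ contains $f(E)$, so it is not a point, and
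the disks converge to an open round disk $D$ with $f(E)\subseteq\partial D$.
Each compact subset of $D$ eventually lies in $D_n$. So $D$ misses $f(Q)$, and
hence misses $f(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{qs}, it remains to show that $f(X)$ is a circle
domain. By invariance of domain, $f(X)$ is a domain with boundary
$f(\partial X)$. Let $Z$ be a component of its complement. Every complementary
component of a domain in $\sphere$ has connected boundary
\cite[Chapter V]{Newman}, so $\partial Z\subseteq f(E)\subseteq Z$ for some hole
$E$.

If $E$ is a point, put $Z'=f(E)$. Otherwise put $Z'=\ovl D$, with $D$ as in
Lemma~\ref{round}. In both cases $Z'$ is connected, contains $f(E)$, and misses
the open set $f(X)$. Hence $Z'\subseteq Z$. The connected set
$\sphere\setminus Z'$ misses $\partial Z$ and contains $f(X)$, so it misses $Z$.
Thus $Z=Z'$.
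\end{proof}

\section{Putting it together}\label{together}

Two elementary facts are still needed for Theorem~\ref{MW}.

\begin{lemma}\label{invariance}
Each of the conditions \emph{(3)}, \emph{(4)}, and \emph{(5)} is preserved by
quasisymmetric homeomorphisms, quantitatively.
\end{lemma}

\begin{proof}
An $\eta$-quasisymmetric homeomorphism $g\colon X\to Y$ extends to an
$\eta$-quasisymmetric homeomorphism of the completions
\cite[Chapter 10]{Heinonen}. So (3) is preserved, and holes go to holes.

Suppose that \eqref{sep} holds in $X$, and let $E\neq F$ be holes with
$\diam E\le\diam F$. For $x,x'\in E$ and $y\in F$ we have
$d(x,x')\le d(x,y)/c$. It follows that
$\diam g(E)\le2\eta(1/c)\dist(g(E),g(F))$, so (5) is preserved.

Suppose that $X$ is $\lambda$-ALLC. Let $a,x,y\in X$ satisfy
$g(x),g(y)\in A(g(a),r,R)$ and $d(x,a)\le d(y,a)$. Then $x$ and $y$ lie on a
continuum in $X\cap A(a,d(x,a)/(2\lambda),2\lambda d(y,a))$. Its image lies in
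$A(g(a),r/H,HR)$, where $H=\eta(2\lambda)$. So (4) is preserved.
\end{proof}

\begin{lemma}\label{circle ALLC}
A circle domain $\Omega$ whose holes satisfy \eqref{sep} is
$\lambda$-\emph{ALLC} whenever $\lambda^2>1+2/c$.
\end{lemma}

\begin{proof}
Let $a\in\Omega$ and $x,y\in\Omega\cap A(a,r,R)$, and put
$U=\{z\in\sphere:r/\lambda<|z-a|<\lambda R\}$. The complement of $U$ consists of
two closed caps, which may be degenerate or empty. Call a complementary disk $D$
of $\Omega$ \emph{bad} if it meets $U$ but is not contained in $U$. The bad
disks that meet a given compact subset of $U$ are disjoint and have diameters
bounded below, so they are finite in number.

The set $\partial D\cap U$ is connected unless $\partial D$ meets both caps, and
this happens for at most one disk $D_0$. Indeed, it requires $r>0$, and two such
circles would have distance at most $2r/\lambda$ and diameters at least
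$(\lambda^2-1)r/\lambda$, contrary to \eqref{sep}.

Join $x$ to $y$ by a path in $U$ that avoids $D_0$, if $D_0$ exists. To do so,
move $x$ and $y$ along circles centered at $a$ to a meridian from $a$ to $-a$
that passes through the center of the disk $\sphere\setminus D_0$, and then
follow that meridian. The path meets finitely many bad disks $D$. For each of
them in turn, replace the portion between the first and last points in $D$ by an
arc of $\partial D\cap U$, and push the path slightly off $D$. A small enough
push meets no new bad disk. We obtain a path $\gamma\subseteq U$ from $x$ to $y$
such that every complementary component of $\Omega$ met by $\gamma$ lies in $U$.

Apply Lemma~\ref{exhaust} to $\Omega$ with the chordal metric. No hole meets
both $\gamma$ and $\sphere\setminus U$. So for large $j$, all boundary curves of
$P_j$ that meet $\gamma$ lie in $U$, and $x,y\in P_j$. The detour of $\gamma$ in
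$P_j$ is then a continuum in $\Omega\cap U$ containing $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MW}]
Circle domains have compact completion. Hence Lemmas~\ref{circle ALLC} and
\ref{invariance} show that (3)--(5) are necessary, quantitatively.

Conversely, assume (1)--(5). We check the hypotheses of Theorem~\ref{main}.
Condition (c) is (5).

For (a), note that the upper bound in Ahlfors regularity holds for all radii. If
a $\delta$-separated subset of $X\cap B(x,r)$ has more than one point, then
$\delta\le\diam X$. The balls of radius $\delta/2$ about its points are disjoint
and lie in $B(x,2r)$, so there are at most $16K_0^2(r/\delta)^2$ of them.

For (b), let $X$ be $\lambda_0$-ALLC. Two points of $X\cap B(a,r)$ lie in
$A(a',0,r)$ for a suitable $a'\in X\cap B(a,r)$, and hence on a continuum in
$X\cap B(a,2\lambda_0r)$. Two points of $X\setminus B(a,r)$ lie in $A(a,r/2,R)$
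for large $R$, and hence on a continuum in $X\setminus B(a,r/(2\lambda_0))$. So
$X$ is $2\lambda_0$-LLC.

For (d), if $r<2\diam X$, then the sum is at most $4r^2\sum_kn_k4^{-k}$. For
larger $r$, the sum is the same as for $r=\frac32\diam X$.

Theorem~\ref{main} now gives a quasisymmetric homeomorphism from $X$ onto a
circle domain. The holes of this domain are uniformly relatively separated by
Lemma~\ref{invariance}. The distortion function and the separation constant
depend only on $K_0$, $\lambda_0$, $c$, and $\sum_kn_k4^{-k}$.
\end{proof}

\section{An open question}

Condition (d) served only to produce the test functions of
Proposition~\ref{key}. This suggests the following problem.

\begin{question}
Can the thin domains of Proposition~\ref{thin} be used to extend the
characterization of Hakobyan and Rehmert \cite{HR} to surfaces with uncountably
many holes?
\end{question}

\end{document}
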